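\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\cp}{\mathsf{cp}}
\newcommand{\homs}{\mathsf{hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sub}{\#\textsc{Sub}}
\newcommand{\Ind}{\#\textsc{IndSub}}
\newcommand{\LInd}{\#\textsc{ListIndSub}}
\newcommand{\Hom}{\#\textsc{Hom}}
\newcommand{\q}[1]{\langle #1\rangle}

\title{Approximately Counting Subgraphs in Somewhere Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bressan, Goldberg, Meeks and Roth showed that nowhere density is the limit of
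fixed-parameter tractability for exactly counting small patterns in a subgraph-closed
class of hosts. We determine how the limit moves when a relative error is allowed.
Let $\cG$ and $\cH$ be subgraph-closed classes of hosts and patterns, with $\cH$
recursively enumerable. Unless $k$-\textsc{Clique} has a randomised fixed-parameter
algorithm, the following hold.
\begin{itemize}
\item Copies can be approximately counted in fixed-parameter time if and only if $\cG$ is
nowhere dense or $\cH$ has bounded treewidth.
\item If $\cH$ has unbounded matching number, induced copies can be approximately counted
in fixed-parameter time if and only if $\cG$ is nowhere dense, or $\cH$ has bounded
treewidth and $\cG$ excludes a biclique.
\end{itemize}
The new tractable region comes from an approximation scheme that counts the induced copies
of any $k$-vertex pattern $H$ in a $K_{t,t}$-free graph in time
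$f(k,t)\cdot\eps^{-O(1)}\cdot n^{\tw(H)+O(1)}$. In such hosts the non-edges of the pattern
cost nothing in the exponent.

When $t$ is a parameter we also classify arbitrary recursively enumerable pattern classes.
Approximate counting of induced copies with vertex lists is then tractable exactly for
bounded treewidth, whereas exact counting is as hard as in unrestricted hosts.
\end{abstract}

\section{Introduction}
Given a small graph $H$, the pattern, and a large graph $G$, the host, how many copies of
$H$ does $G$ contain? For classes $\cH$ and $\cG$, the problems $\Sub(\cH\to\cG)$,
$\Ind(\cH\to\cG)$ and $\Hom(\cH\to\cG)$ take $H\in\cH$ and $G\in\cG$. They ask for the number
of subgraphs of $G$ isomorphic to $H$, of induced subgraphs isomorphic to $H$, and of
homomorphisms from $H$ to $G$, respectively. Such a problem is \emph{fixed-parameter
tractable} (FPT) if it can be solved in time $f(|H|)\cdot|G|^{O(1)}$.

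For \emph{monotone} classes, that is, classes closed under subgraphs, exact counting is
understood. Write $\m(\cH)$ for the supremum of the matching numbers in $\cH$.

\begin{theorem}[\cite{NO12,BGMR}]\label{thm:exact}
Let $\cH$ and $\cG$ be monotone. If $\cG$ is nowhere dense, then all three problems are FPT.
If $\cG$ is somewhere dense and $\m(\cH)=\infty$, then $\Sub(\cH\to\cG)$ and
$\Ind(\cH\to\cG)$ are $\#\mathrm{W}[1]$-hard.
\end{theorem}

Thus exact counting fails on every monotone class that is not nowhere dense, already for
matchings. This includes the $2$-degenerate graphs and the graphs without $4$-cycles. The
hardness proofs solve linear systems, so they say nothing about estimates. They also cannot
be made to: copies of a pattern of bounded treewidth can be approximately counted in every
host~\cite{AR02}. For induced copies the situation is less clear. In unrestricted hosts even
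detection is hard for every infinite recursively enumerable class of patterns~\cite{CTW08},
while in degenerate hosts approximation schemes are known for certain patterns~\cite{BR21}.

This work asks the following question: for which monotone $\cH$ and $\cG$ can copies and
induced copies be \emph{approximately} counted in fixed-parameter time?

\subsection{Our Results}
We answer this question for copies. For induced copies we answer it for all pattern classes
of unbounded matching number, and for all pattern classes if the hosts exclude a biclique.
The answer involves a second threshold on the host side, which exact counting does not see.

\paragraph{Basic preliminaries.}
We write $\tw$ for treewidth and $\beta(G)$ for the largest $t$ such that $K_{t,t}$ is a
subgraph of $G$. On classes we take suprema. The problem $\LInd(\cH\to\cG)$ has, in addition
to $H$ and $G$, a list $L_v\subseteq V(G)$ for each $v\in V(H)$. It asks for the number of
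induced embeddings $\varphi$ of $H$ in $G$ with $\varphi(v)\in L_v$ for all $v$. An
\emph{FPTRAS} returns, with probability at least $3/4$, a value within a factor $1\pm\eps$ of
the answer, in time $f(|H|)\cdot(|G|/\eps)^{O(1)}$. We call a problem \emph{hard} if an FPTRAS
for it, even with $\eps=1/2$, would give a bounded-error randomised algorithm for
$k$-\textsc{Clique} running in time $f'(k)\cdot n^{O(1)}$.

\subsubsection{An Approximation Scheme for Biclique-Free Hosts}
Treewidth describes only the edges of a pattern. An induced copy must also respect the
non-edges, and these form an almost complete graph when the pattern is sparse. Our main
algorithmic result shows that this does not matter once the host excludes a biclique.

\begin{theorem}\label{thm:alg}
There are a computable function $f$ and a randomised algorithm with the following property.
Given a $k$-vertex graph $H$, an $n$-vertex graph $G$ without $K_{t,t}$ as a subgraph, the
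number $t$, lists $(L_v)_{v\in V(H)}$ and $\eps\in(0,1)$, it returns with probability at least
$3/4$ a $(1\pm\eps)$-approximation of the number of induced embeddings of $H$ in $G$ that
respect the lists. It runs in time
\[ f(k,t)\cdot\eps^{-O(1)}\cdot n^{\tw(H)+O(1)}. \]
\end{theorem}

For example, induced paths, cycles, trees and matchings on $k$ vertices can be approximately
counted in FPT time in $K_{t,t}$-free graphs. Such hosts can have $n^{2-O(1/t)}$ edges. We
prove the theorem for all hosts of bounded semi-ladder index (Definition~\ref{def:ladder}).
These include hereditary classes that are not monotone, such as disjoint unions of cliques.

\subsubsection{The Complexity of Approximating $\Ind(\cH\to\cG)$}
Both restrictions in Theorem~\ref{thm:alg}, on the host and on the treewidth, are necessary.

\begin{theorem}\label{thm:ind}
Let $\cH$ and $\cG$ be monotone, with $\cH$ recursively enumerable.
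\begin{enumerate}
\item If $\m(\cH)=\infty$ or $\beta(\cG)<\infty$, then Table~\ref{tab:ind} gives the
complexity of approximating $\Ind(\cH\to\cG)$.
\item If $\cH$ is infinite, then Table~\ref{tab:ind} gives the complexity of approximating
$\LInd(\cH\to\cG)$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]\centering
\begin{tabular}{lccc}
\toprule
 & $\cG$ nowhere dense & $\cG$ somewhere dense & $\cG$ somewhere dense\\
 & & $\beta(\cG)<\infty$ & $\beta(\cG)=\infty$\\
\midrule
$\tw(\cH)<\infty$ & FPT, exactly & FPTRAS & hard\\
$\tw(\cH)=\infty$ & FPT, exactly & hard & hard\\
\bottomrule
\end{tabular}
\caption{Approximately counting induced copies for monotone $\cH$ and $\cG$. The first column
is known, and the top right entry rests on known hardness results. The contribution of this
work is the middle column.}\label{tab:ind}
\end{table}

The simplest case already separates exact from approximate counting.

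\begin{corollary}\label{cor:match}
Let $\cG$ be monotone. Counting induced $k$-matchings in graphs from $\cG$ has an FPTRAS if
$\cG$ excludes a biclique, and is hard otherwise.
\end{corollary}

\subsubsection{The Complexity of Approximating $\Sub(\cH\to\cG)$}
For copies that need not be induced, bicliques play no role.

\begin{theorem}\label{thm:sub}
Let $\cH$ and $\cG$ be monotone, with $\cH$ recursively enumerable. Then $\Sub(\cH\to\cG)$ has
an FPTRAS if $\cG$ is nowhere dense or $\tw(\cH)<\infty$, and is hard otherwise.
\end{theorem}

The new part is the hardness. It concerns the uncoloured problem, although the usual way of
removing colours, by inclusion-exclusion, is not available for estimates.

\subsubsection{Arbitrary Pattern Classes}
Bressan et al.\ \cite{BGMR} ask for classifications without any closure assumption on $\cH$,
and point out that the answer will depend on the subgraphs that $\cG$ forbids. We solve the
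variant in which the size of a forbidden biclique is a parameter.

\begin{theorem}\label{thm:arb}
Let $\cH$ be any recursively enumerable class. Consider instances with $H\in\cH$ and a
$K_{t,t}$-free host, where $t$ is part of the input and the parameter is $|H|+t$.
\begin{enumerate}
\item $\LInd$ has an FPTRAS if $\tw(\cH)<\infty$, and is hard otherwise.
\item The exact problems $\Hom$, $\Sub$ and $\Ind$ are equivalent, under parameterised Turing
reductions, to the same problems on unrestricted hosts. Hence they are FPT if, respectively,
$\tw(\cH)<\infty$, $\m(\cH)<\infty$ and $|\cH|<\infty$. Otherwise they are
$\#\mathrm{W}[1]$-hard.
\end{enumerate}
\end{theorem}

\paragraph{What we do not prove.}
These results fall short of the main questions on exact counting left by~\cite{BGMR}. We do
not classify hereditary hosts, nor arbitrary patterns in a \emph{fixed} host class, and we do
not determine the optimal exponent for counting $k$-matchings. One case of approximating
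$\Ind$ without lists also remains open; see Remark~\ref{rem:corner}.

\subsection{Related Work}
The closest works are the exact classification of~\cite{BGMR} and the approximation schemes of
Bressan and Roth~\cite{BR21} for degenerate hosts. Those schemes use an orientation of bounded
outdegree, which biclique-free graphs need not have. Dabrowski, Demange and Lozin~\cite{DDL13}
showed that an induced matching can be \emph{detected} in FPT time in biclique-free graphs. In
bipartite graphs this is $\mathrm{W}[1]$-hard~\cite{MS09}.

Our algorithm combines three existing ideas. Lokshtanov, Saurabh and Zehavi~\cite{LSZ21} use
representative weight functions for approximate counting; theirs preserve the weight of the
sets that are \emph{disjoint} from a query set. Sampling by sensitivity is due to Langberg and
Schulman~\cite{LS10}, and Newman and Rabinovich~\cite{NR13} relate multiplicative
approximations of set systems to triangular submatrices. Semi-ladders, and the use of Ramsey's
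theorem to pass from vertices to tuples, come from Fabia\'nski, Pilipczuk, Siebertz and
Toru\'nczyk~\cite{FPST19}.

On the side of hardness, Meeks~\cite{Mee16} studied unbounded treewidth for multicoloured
approximate counting, and Chen, Grohe and Lin~\cite{CGL17} proved that detecting uncoloured
grids and walls is hard. Bulatov and \v{Z}ivn\'y~\cite{BZ20} force the intended homomorphisms
by making them far more numerous than all others. We follow this principle, but patterns of
degree three require a different amplifier. The use of Thomassen's divisible subdivisions to
stay inside a somewhere dense class is taken from~\cite{BGMR}.

The quantitative lower bounds of~\cite{BGMR} assume the Exponential Time Hypothesis. Recent
preprints refute this hypothesis and its counting version; see Gaspers~\cite{Gas26}. None of
our results uses it.

\subsection{Overview of Our Techniques}
\subsubsection{Handling Non-Edges by Sparsification}
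We run a dynamic program over a tree decomposition of $H$. Its difficulty is that a forgotten
vertex must be non-adjacent to every vertex placed later. We therefore keep the images of the
forgotten vertices, as a weighted family of small sets. Later steps only ask one kind of
question about this family: given at most $k$ vertices $Y$, what is the weight of the sets
that neither meet nor neighbour $Y$?

We need all these answers up to a small \emph{relative} error, because the induced copies may
be a tiny fraction of all copies. To this end we sort the family greedily into layers. A set
in the $i$-th layer contributes at most a $1/i$ fraction to any answer, and in a biclique-free
host every layer has bounded size. Keeping the sets of the $i$-th layer with probability
proportional to $1/i$ leaves a family of polylogarithmic size.

\subsubsection{Removing Colours by Weighted Paths}
A monotone class of unbounded treewidth contains subdivisions of all cubic planar graphs, but
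we have little control over the lengths of their paths. A long path of the pattern can then
follow several short paths of the host, which creates unintended copies. We do not try to
exclude these copies. We replace every path of the host by a chain of parallel bundles, in such
a way that each additional host path used by a copy costs a large power of $n$. The intended
copies then dominate the count.

\section{Preliminaries}
Graphs are finite and simple unless we speak of multigraphs. The length of a path is its number
of edges. An \emph{induced embedding} is an injective map that preserves both adjacency and
non-adjacency. We write $\homs(F,G)$ for the number of homomorphisms from $F$ to $G$. The
tensor product satisfies $\homs(F,G\times X)=\homs(F,G)\homs(F,X)$.

\subsection{Coloured Graphs and Semi-Ladders}
A \emph{$B$-coloured graph} is a graph $D$ with a homomorphism $c$ from $D$ to $B$. The colour
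of an edge $xy$ of $D$ is the edge $c(x)c(y)$ of $B$. A \emph{colour-prescribed copy} is a
homomorphism $\varphi$ from $B$ to $D$ with $c\circ\varphi=\mathrm{id}$. We write $\cp(D)$ for
their number.

Two vertices \emph{touch} if they are equal or adjacent. A set $X$ \emph{avoids} a set $Y$ if
no vertex of $X$ touches a vertex of $Y$. This relation is symmetric.

\begin{definition}[cf.\ \cite{FPST19}]\label{def:ladder}
A \emph{semi-ladder} of length $\ell$ consists of vertices $a_1,\dots,a_\ell$ and
$b_1,\dots,b_\ell$ such that $a_i$ touches $b_j$ whenever $i<j$, and $a_i$ does not touch
$b_i$ for any $i$. The \emph{semi-ladder index} $\lambda(G)$ is the greatest length of a
semi-ladder in $G$.
\end{definition}

\begin{lemma}\label{lem:biclique}
If $G$ is $K_{t,t}$-free, then $\lambda(G)<3t$.
\end{lemma}
\begin{proof}
Suppose there is a semi-ladder of length $3t$. For $i<j$ the vertex $b_j$ touches $a_i$ but
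not $a_j$, and $a_i$ touches $b_j$ but not $b_i$. So the $a_i$ are distinct, and so are the
$b_i$. At least $t$ of $b_{t+1},\dots,b_{3t}$ lie outside $\{a_1,\dots,a_t\}$. Each of them is
adjacent to all of $a_1,\dots,a_t$, a contradiction.
\end{proof}

\subsection{Graph Classes and Subdivisions}
The $r$-subdivision of a graph replaces every edge by a path of length $r+1$. The following
characterisation is all that we need about somewhere dense classes.

\begin{lemma}[{\cite[Remark 2]{AA14}}]\label{lem:sd}
A monotone class is somewhere dense if and only if, for some $r\ge0$, it contains the
$r$-subdivision of every graph.
\end{lemma}

In particular, a monotone class with $\beta(\cG)=\infty$ contains all bipartite graphs and is
somewhere dense. The next statement combines Thomassen's theorem on walls with the
excluded-grid theorem.

\begin{theorem}[{\cite[Proposition 3.2]{Tho88}, \cite{RS86}}]\label{thm:thomassen}
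For every planar graph $B$ of maximum degree three and every $s\ge1$, each graph of
sufficiently large treewidth contains a subdivision of $B$ in which every edge is replaced by
a path of length divisible by $s$.
\end{theorem}

\subsection{Parameterised Complexity}
We refer to~\cite{Cyg15} for the standard notions. In the definitions of FPT and FPTRAS we do
not require $f$ to be computable, since we put no effectivity assumption on nowhere dense
classes. The first part of Theorem~\ref{thm:exact} also holds with lists, because it holds for
quantifier-free queries on vertex-labelled graphs~\cite{NO12,GS18}. We use the following known
results.

\begin{theorem}[\cite{Gro07}]\label{thm:grohe}
Let $\mathcal B$ be a recursively enumerable class of unbounded treewidth. Given
$B\in\mathcal B$ and a $B$-coloured graph $D$, deciding whether $\cp(D)>0$ is
$\mathrm{W}[1]$-hard for the parameter $|B|$.
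\end{theorem}

\begin{theorem}[\cite{MS09}]\label{thm:ms}
Deciding whether a bipartite graph has an induced $k$-matching is $\mathrm{W}[1]$-hard.
\end{theorem}

\begin{theorem}[\cite{AR02}]\label{thm:ar}
If $\tw(\cH)<\infty$, then $\Sub(\cH\to\cG)$ has an FPTRAS for every $\cG$.
\end{theorem}

An FPTRAS distinguishes zero from non-zero. So a counting problem is hard whenever its decision
version is $\mathrm{W}[1]$-hard.

\section{Counting Induced Subgraphs in Biclique-Free Hosts}
This section proves Theorem~\ref{thm:alg}. By Lemma~\ref{lem:biclique} it suffices to treat a
host $G$ on $n\ge2$ vertices together with a bound $\lambda\ge\lambda(G)$. We fix $G$,
$\lambda$ and $k\ge1$.

\subsection{Sparsifying Weighted Families}
Call a subset of $V(G)$ \emph{small} if it has at most $k$ elements. There are at most
$(n+1)^k$ small sets. A \emph{family} is a function $\mu$ from small sets to non-negative
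integers. It is stored as the list of its non-zero values, and its \emph{size} is the length of
this list. For a small set $Y$ put
\[ \mu\q{Y}=\sum_{X\text{ avoids }Y}\mu(X). \]
Let $R=R(k,\lambda)$ be the least integer such that every colouring of the pairs of an
$R$-element set with $k^2$ colours has a monochromatic subset of size $\lambda+1$.

\begin{lemma}\label{lem:chain}
Let $X_1,\dots,X_\ell$ and $Y_1,\dots,Y_\ell$ be small sets. Suppose that $X_j$ avoids $Y_j$
for every $j$, and that $X_i$ does not avoid $Y_j$ when $i<j$. Then $\ell\le R+1$.
\end{lemma}
\begin{proof}
For $1<i<\ell$ the sets $X_i$ and $Y_i$ are non-empty. List each of them as a $k$-tuple,
repeating elements if necessary. For $1<i<j<\ell$, colour $\{i,j\}$ by a pair $(p,p')$ such
that the $p$-th entry of $X_i$ touches the $p'$-th entry of $Y_j$. If $\ell-2\ge R$, there is a
monochromatic set of $\lambda+1$ indices. The corresponding entries form a semi-ladder of
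length $\lambda+1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:layers}
The support of a family $\mu$ of size $z$ can be partitioned into layers
$\mathcal L_1,\mathcal L_2,\dots$, each with at most $R+1$ sets, such that
\begin{equation}\label{eq:sens}
\mu\q{Y}\ \ge\ i\cdot\mu(X)
\qquad\text{whenever $X\in\mathcal L_i$ avoids the small set $Y$.}
\end{equation}
The partition can be computed in time $g(k,\lambda)\cdot(nz)^{O(1)}$ for a computable $g$.
\end{lemma}
\begin{proof}
Start with empty layers, and process the sets in order of non-increasing weight. Call $X$
\emph{new} for a layer if some small set $Y$ is avoided by $X$ but by no current member of the
layer. Put $X$ into the first layer for which it is new. Such a layer exists, since every set
is new for an empty layer.

The members of a layer, in order of insertion, satisfy the hypothesis of
Lemma~\ref{lem:chain} together with their witnesses $Y$. Hence a layer has at most $R+1$
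members.

Let $X\in\mathcal L_i$ avoid $Y$. The set $X$ was not new for any of the first $i-1$ layers.
So each of them contains a set that avoids $Y$ and was processed before $X$. These $i-1$ sets
are distinct and have weight at least $\mu(X)$. Adding $X$ itself gives~\eqref{eq:sens}.

It remains to test newness without listing all small sets. For each vertex $y$ that touches no
vertex of $X$, compute the set of members of the layer that do not avoid $\{y\}$. At most
$2^{R+1}$ distinct sets arise. The set $X$ is new if and only if at most $k$ of them cover the
layer, which we check by brute force. There are at most $z^2$ tests in total.
\end{proof}

\begin{lemma}\label{lem:sparsify}
Let $\eta,\delta\in(0,1)$, and put
\[ C=\bigl\lceil 3\eta^{-2}\ln\bigl(4(n+1)^k/\delta\bigr)\bigr\rceil,\qquad
Q=12\,C\,(R+1)\bigl(1+k\ln(n+1)\bigr). \]
Given a family $\mu$ of size $z$, one can compute in time $g(k,\lambda)\cdot(nzC)^{O(1)}$ a
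random family $\nu$ whose support is contained in that of $\mu$. With probability at least
$1-\delta$, it has size at most $Q$ and satisfies
\[ (1-\eta)\,\mu\q{Y}\le\nu\q{Y}\le(1+\eta)\,\mu\q{Y}\qquad\text{for every small set $Y$.} \]
\end{lemma}
\begin{proof}
Compute the layers of Lemma~\ref{lem:layers}. For $X\in\mathcal L_i$ let $p_X$ be the least
number of the form $2^{-j}$, with $j\ge0$ an integer, that is at least $\min\{1,C/i\}$. Then
$p_X\le2C/i$. Independently for each $X$, set $\nu(X)=\mu(X)/p_X$ with probability $p_X$, and
$\nu(X)=0$ otherwise.

Fix $Y$ and put $W=\mu\q{Y}$. If $W=0$, then $\nu\q{Y}=0$. Otherwise $\nu\q{Y}$ is a sum of
independent terms and has mean $W$. The terms with $p_X=1$ are constant. For any other term,
with $X\in\mathcal L_i$, inequality~\eqref{eq:sens} gives
\[ \mu(X)/p_X\le i\,\mu(X)/C\le W/C. \]
So each random term lies in $[0,W/C]$, and the total variance is at most $W^2/C$. Bernstein's
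inequality yields
\[ \Pr\bigl[\,|\nu\q{Y}-W|>\eta W\,\bigr]\le2\exp(-\eta^2C/3)\le\frac{\delta}{2(n+1)^k}. \]
By the union bound, all small sets are approximated except with probability $\delta/2$.

There are at most $(n+1)^k$ non-empty layers. The expected size of $\nu$ is therefore at most
\[ \sum_{i\le(n+1)^k}(R+1)\frac{2C}{i}\le \frac Q6. \]
By the Chernoff bound the size exceeds $Q$ with probability at most $2^{-Q}\le\delta/2$.
\end{proof}

\subsection{The Dynamic Program: Proof of Theorem~\ref{thm:alg}}
\begin{proof}[Proof of Theorem~\ref{thm:alg}]
In time depending only on $k$, compute a nice tree decomposition of $H$ of width $w=\tw(H)$
whose root and leaves have empty bags. Let it have $N$ nodes. For a node $x$, let $B_x$ be its
bag, let $V_x$ be the union of the bags in its subtree, and let $N_x$ be the number of nodes of
that subtree. Put $F_x=V_x\setminus B_x$. No edge of $H$ joins $F_x$ to $V(H)\setminus V_x$.

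Call a map from a subset $U\subseteq V(H)$ to $V(G)$ \emph{valid} if it is an induced embedding
of $H[U]$ that respects the lists. For a valid map $\sigma$ on $B_x$, let $\mu_{x,\sigma}(X)$
be the number of valid maps $\varphi$ on $V_x$ that extend $\sigma$ and satisfy
$\varphi(F_x)=X$. We want to approximate $\mu_{x,\emptyset}\q{\emptyset}$ at the root.

\medskip\noindent\emph{Recurrences.} The families $\mu_{x,\sigma}$ are obtained as follows.
\begin{itemize}
\item At a \emph{leaf}, the empty set has weight one and all other sets have weight zero.
\item Let $x$ \emph{introduce} $v$ and have child $x'$. Let $\sigma'$ be the restriction of
$\sigma$ to $B_{x'}$. Since $v$ has no neighbour in $F_x$, the family $\mu_{x,\sigma}$ is the
restriction of $\mu_{x',\sigma'}$ to the sets that avoid $\{\sigma(v)\}$. Hence
\begin{equation}\label{eq:intro}
\mu_{x,\sigma}\q{Y}=\mu_{x',\sigma'}\q{Y\cup\{\sigma(v)\}}.
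\end{equation}
\item Let $x$ \emph{forget} $v$ and have child $x'$. For each valid extension $\sigma'$ of
$\sigma$ to $B_{x'}$, add the vertex $\sigma'(v)$ to every set of $\mu_{x',\sigma'}$. The sum of
the resulting families is $\mu_{x,\sigma}$. Hence
\begin{equation}\label{eq:forget}
\mu_{x,\sigma}\q{Y}=\sum_{\sigma':\ \{\sigma'(v)\}\text{ avoids }Y}\mu_{x',\sigma'}\q{Y}.
\end{equation}
\item Let $x$ \emph{join} $x_1$ and $x_2$. The sets $F_{x_1}$ and $F_{x_2}$ are disjoint, and no
edge of $H$ joins them. So $\mu_{x,\sigma}=\mu_{x_1,\sigma}*\mu_{x_2,\sigma}$, where
$\mu_1*\mu_2$ adds the weight $\mu_1(X_1)\mu_2(X_2)$ to $X_1\cup X_2$ for every pair in which
$X_1$ avoids $X_2$. This operation satisfies
\begin{equation}\label{eq:join}
(\mu_1*\mu_2)\q{Y}=\sum_{X_1\text{ avoids }Y}\mu_1(X_1)\,\mu_2\q{Y\cup X_1}
=\sum_{X_2\text{ avoids }Y}\mu_2(X_2)\,\mu_1\q{Y\cup X_2}.
\end{equation}
\end{itemize}

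\noindent\emph{The algorithm.} Put $\eta=\eps/(2N)$ and $\delta=1/(4Nn^{w+1})$. Working from
the leaves to the root, we compute a family $\nu_{x,\sigma}$ for every node $x$ and every valid
$\sigma$. We apply the operation above to the families $\nu$ of the children, and then apply
Lemma~\ref{lem:sparsify}. If a resulting family has size greater than $Q$, we stop and return
zero. Otherwise we return $\nu_{x,\emptyset}\q{\emptyset}$ for the root $x$.

\medskip\noindent\emph{Correctness.} There are at most $Nn^{w+1}$ applications of
Lemma~\ref{lem:sparsify}, so all of them succeed with probability at least $3/4$. Assume that
they do. Every set in the support of $\nu_{x,\sigma}$ lies in the support of $\mu_{x,\sigma}$,
and so has $|F_x|$ elements. We claim that
\begin{equation}\label{eq:inv}
(1-\eta)^{N_x}\mu_{x,\sigma}\q{Y}\le\nu_{x,\sigma}\q{Y}\le(1+\eta)^{N_x}\mu_{x,\sigma}\q{Y}
\qquad\text{whenever }|Y|\le k-|V_x|.
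\end{equation}
We use induction. Sparsification at $x$ contributes one factor $1\pm\eta$, so it suffices to
prove the bounds with exponent $N_x-1$ for the family before sparsification. This is trivial at
a leaf. The identities~\eqref{eq:intro}--\eqref{eq:join} hold for the operations applied to the
families $\nu$ as well.

At an introduce node we use~\eqref{eq:intro}, where $|Y\cup\{\sigma(v)\}|\le k-|V_{x'}|$. At a
forget node we use~\eqref{eq:forget}, where $V_{x'}=V_x$ and all terms are non-negative.

At a join node, the first sum in~\eqref{eq:join} evaluates $\nu_{x_2,\sigma}$ only on sets of
size at most
\[ k-|V_x|+|F_{x_1}|=k-|V_{x_2}|. \]
We may therefore replace $\nu_{x_2,\sigma}$ by $\mu_{x_2,\sigma}$, at the cost of $N_{x_2}$
factors $1\pm\eta$. Using the second sum, we then replace $\nu_{x_1,\sigma}$ by
$\mu_{x_1,\sigma}$, at the cost of $N_{x_1}$ further factors. This proves~\eqref{eq:inv}.

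At the root we take $Y=\emptyset$. Since $(1-\eta)^N\ge1-\eps$ and $(1+\eta)^N\le1+\eps$, the
output is as required.

\medskip\noindent\emph{Running time.} We have $Q\le g'(k,\lambda)\,\eps^{-2}\log^2(n+1)$ for a
computable $g'$. Before sparsification a family has size at most $\max\{nQ,Q^2\}$. All weights
are integers with at most $g'(k,\lambda)\log(n+1)$ bits, after enlarging $g'$ if necessary. Each
of the at most $Nn^{w+1}$ steps thus takes time $(n/\eps)^{O(1)}$ times a computable function of
$k$ and $\lambda$.
\end{proof}

With all lists equal to $V(G)$, dividing the output by $|\mathrm{Aut}(H)|$ approximates the
number of induced copies.

\section{Patterns of Unbounded Treewidth}
We now prove the hardness result that is common to Theorems~\ref{thm:ind} and~\ref{thm:sub}.

\subsection{Subdivisions with Distinct Path Lengths}
\begin{lemma}\label{lem:pattern}
Let $\cH$ be monotone with $\tw(\cH)=\infty$. Let $B$ be a cubic planar graph, and let
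$s,a\ge1$. Then $\cH$ contains a subdivision of $B$ in which each edge $e$ becomes a path of
length $s\ell_e$, where the integers $\ell_e$ are pairwise distinct and at least $a$.
\end{lemma}
\begin{proof}
A \emph{diamond} has vertices $p,u,v,p'$ and edges $pu,pv,uv,up',vp'$. Put
$M=\max\{a,|E(B)|\}$. Replace each edge of $B$ by a series of $M$ diamonds, each entered at $p$
and left at $p'$, and connected to each other and to the ends of the edge by single edges. The
resulting graph is cubic and planar. By Theorem~\ref{thm:thomassen}, some member of $\cH$
contains a subdivision of it in which all paths have length divisible by $s$.

In a subdivided diamond, the routes $puvp'$ and $pvup'$ are together longer than the routes
$pup'$ and $pvp'$. Hence two of these four routes have different lengths. Fix such a pair in
each diamond, and switch the diamonds of a series from the shorter to the longer route one at a
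time. This gives $M+1$ routes through the series. Their lengths are distinct multiples of $s$,
and each is at least $Ms$.

Choose one route for each edge of $B$, greedily avoiding the lengths used so far. The union of
the chosen routes belongs to $\cH$ by monotonicity.
\end{proof}

\subsection{Amplifying the Intended Copies}
\begin{theorem}\label{thm:hard}
Let $\cH$ be monotone and recursively enumerable with $\tw(\cH)=\infty$. Let $\cG$ be monotone
and somewhere dense. Then $\Sub(\cH\to\cG)$ and $\Ind(\cH\to\cG)$ are hard.
\end{theorem}
\begin{proof}
Take $r$ from Lemma~\ref{lem:sd} and put $s=2(r+1)$. If every edge of a loopless multigraph is
replaced by a path of length $s$, the result is the $r$-subdivision of a simple graph. It
therefore belongs to $\cG$.

Cubic planar graphs have unbounded treewidth, so Theorem~\ref{thm:grohe} applies to them. Let
$B$ be such a graph, with $m$ edges, and let $(D,c)$ be a $B$-coloured graph on $n\ge2$
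vertices. Put $a=2m+6$. By enumerating $\cH$ we find a subdivision $H$ of $B$ as in
Lemma~\ref{lem:pattern}, in time depending only on $B$. Let $\Lambda=\sum_e\ell_e$, so that $H$
has $s\Lambda$ edges.

\medskip\noindent\emph{The host.} Replace each edge $xy$ of $D$, of colour $e$ say, by a
\emph{strand}. This is a sequence $x=z_0,z_1,\dots,z_{\ell_e}=y$ whose inner vertices are fresh.
Join $a$ of the consecutive pairs by one edge, and each of the other $\ell_e-a$ pairs by $n$
parallel edges. Finally, replace every edge by a path of length $s$, which we call a
\emph{link}. The resulting graph $G$ lies in $\cG$ and has $O(s\Lambda n^3)$ vertices. A strand
of colour $e$ contains exactly $n^{\ell_e-a}$ paths between its ends, all of length $s\ell_e$.

\medskip\noindent\emph{Structure of the copies.} Let $J$ be a subgraph of $G$ isomorphic to $H$.
It has minimum degree two and girth greater than $2s$.

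First, $J$ is induced. Indeed, every edge of $G$ has an end of degree two, and if that end lies
in $J$, then so do both of its edges. So the two problems have the same answer on $(H,G)$. We
denote it by $Z$.

Next, $J$ contains each link either entirely or not at all. It cannot contain two parallel
links, since they form a cycle of length $2s$. An inner vertex $z_i$ of a strand that lies in
$J$ therefore has one link of $J$ on each side. Consequently $J$ uses either no edge of a
strand, or exactly one path between its ends.

Let $E_J\subseteq E(D)$ be the set of edges whose strands are used, and put $j=|E_J|$. The
numbers $\ell_e$ of these $j$ strands sum to $\Lambda$, because $J$ has $s\Lambda$ edges. Every
choice of paths in the same strands gives an isomorphic subgraph. So exactly $n^{\Lambda-aj}$
copies of $H$ use precisely these strands.

The vertices of degree three in $J$ belong to $D$. Hence each of the $m$ subdivided edges of
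$H$ is mapped to a path through one or more whole strands, and $j\ge m$. Suppose that $j=m$.
Then the subdivided edge $e$ is mapped into a single strand, whose colour is $e$ because the
lengths are distinct. A vertex $v$ of $B$ is mapped to a common end of three strands whose
colours are the three edges at $v$. The colour of this end must be $v$. Thus $j=m$ implies
$\cp(D)>0$.

\medskip\noindent\emph{The gap.} Put $T=n^{\Lambda-am}$. If $\cp(D)>0$, then the strands of a
colour-prescribed copy show that $Z\ge T$. If $\cp(D)=0$, then every copy has $j\ge m+1$. Since
$D$ has at most $n^{2j}$ sets of $j$ edges,
\[ Z\le\sum_{j\ge m+1}n^{\Lambda-(a-2)j}\le2\,n^{\Lambda-(a-2)(m+1)}=2n^{-4}\,T\le T/8. \]
An approximation with $\eps=1/2$ is at least $T/2$ in the first case and at most $3T/16$ in the
second. It therefore decides whether $\cp(D)>0$.
\end{proof}

\section{The Classifications: Proofs of Theorems~\ref{thm:ind} and~\ref{thm:sub}}
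\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The tractable cases follow from Theorems~\ref{thm:exact} and~\ref{thm:ar}. The remaining case is
Theorem~\ref{thm:hard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
The columns of Table~\ref{tab:ind} are exhaustive and mutually exclusive. The first column is
Theorem~\ref{thm:exact}, and the FPTRAS entry is Theorem~\ref{thm:alg}. The two hard entries of
the second row follow from Theorem~\ref{thm:hard}; for $\LInd$ we take all lists equal to
$V(G)$. In the top right entry, $\cG$ contains all bipartite graphs.

For the first part of the theorem, this entry only arises when $\m(\cH)=\infty$. Then $\cH$
contains every matching, and Theorem~\ref{thm:ms} applies.

For the second part, $\cH$ is infinite and so contains every edgeless graph. We reduce from
multicoloured clique. Let $V_1,\dots,V_k$ be the colour classes of an instance. Take two copies
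$A_i$ and $A_i'$ of each $V_i$. Join $x\in A_i$ to $y\in A_j'$ if $i=j$ and they are copies of
different vertices, or if $i\ne j$ and they are copies of non-adjacent vertices. The resulting
graph is bipartite. Its independent sets with one vertex in each of the $2k$ parts correspond to
the multicoloured cliques. These sets are counted by $\LInd$ for the edgeless pattern on $2k$
vertices, with the parts as lists.
\end{proof}

Corollary~\ref{cor:match} follows from Theorems~\ref{thm:alg} and~\ref{thm:ms} in the same way.

\begin{remark}\label{rem:corner}
The hypothesis in the first part of Theorem~\ref{thm:ind} cannot be dropped. In a bipartite
graph on $n\ge4k$ vertices, a random $k$-set is independent with probability at least $4^{-k}$.
So edgeless patterns have an FPTRAS in bipartite hosts, by sampling. In unrestricted hosts they
are hard. The case that we leave open is that of an infinite $\cH$ with $\m(\cH)<\infty$ and a
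class $\cG$ that contains all bipartite graphs but not all graphs.
\end{remark}

\section{Arbitrary Pattern Classes: Proof of Theorem~\ref{thm:arb}}
We split an arbitrary coloured host into linearly many biclique-free hosts, in such a way that
each colour-prescribed copy survives in exactly one of them. The tool is the bound behind the
norm graphs. For a prime $q$ and $m\ge2$, let $\mathrm N(z)=z^{1+q+\dots+q^{m-1}}$ be the norm
from $\mathbb F_{q^m}$ to $\mathbb F_q$.

\begin{theorem}[{\cite[Theorem 3.3]{KRS96}}]\label{thm:krs}
For distinct $a_1,\dots,a_m\in\mathbb F_{q^m}$ and any
$\gamma_1,\dots,\gamma_m\in\mathbb F_q$, at most $m!$ elements $x\in\mathbb F_{q^m}$ satisfy
$\mathrm N(x+a_i)=\gamma_i$ for all $i$.
\end{theorem}

\begin{lemma}\label{lem:split}
Let $F$ have $k$ vertices, and put $m=\max\{2,|E(F)|\}$. Given an $F$-coloured graph $D$ on $n$
vertices, one can compute in FPT time at most $4^mn$ spanning subgraphs $D_\gamma$ of $D$ such
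that $\beta(D_\gamma)\le k\cdot m!$ for each of them and $\cp(D)=\sum_\gamma\cp(D_\gamma)$.
\end{lemma}
\begin{proof}
Choose a prime $q$ with $n^{1/m}\le q\le4n^{1/m}$, and identify $V(D)$ with a subset of
$\mathbb F_{q^m}$. For $\gamma\in\mathbb F_q^{E(F)}$, let $D_\gamma$ keep an edge $xy$ of colour
$e$ if and only if $\mathrm N(x+y)=\gamma_e$. There are at most $q^m\le4^mn$ choices of
$\gamma$. A colour-prescribed copy has one edge of each colour, so it lies in exactly one
$D_\gamma$.

By Theorem~\ref{thm:krs}, any $m$ distinct vertices of $D_\gamma$ have at most $m!$ common
neighbours of any given colour. They thus have at most $k\cdot m!$ common neighbours in total.
Since $k\cdot m!\ge m$, the bound on $\beta$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
\emph{Part 1.} The FPTRAS is Theorem~\ref{thm:alg}. Suppose that $\tw(\cH)=\infty$, and let $D$
be $H$-coloured with $H\in\cH$. In an $H$-coloured graph, the colour-prescribed copies are
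exactly the induced embeddings that respect the lists given by the colour classes. We apply
Lemma~\ref{lem:split} and use the FPTRAS to test whether some $\cp(D_\gamma)$ is positive,
repeating each test to reduce its error probability. This decides whether $\cp(D)>0$, so
hardness follows from Theorem~\ref{thm:grohe}.

\emph{Part 2.} Fix $H$, and let $P(G)$ be one of the three counts. By~\cite{CDM17},
\[ P(G)=\sum_{F\in\mathcal F}\alpha_F\,\homs(F,G) \]
for a finite set $\mathcal F$ of pairwise non-isomorphic graphs and non-zero rationals
$\alpha_F$, all computable from $H$. It suffices to compute each $\homs(F,G)$ by evaluating $P$
only on graphs whose biclique number is bounded in terms of $H$.

Colour $D=F\times G$ by the first coordinate. Then $\homs(F,G)=\cp(D)$. By
Lemma~\ref{lem:split}, it suffices to compute each $\cp(D_\gamma)$. For $S\subseteq V(F)$, let
$D_{\gamma,S}$ be the subgraph of $D_\gamma$ induced by the colours in $S$. A homomorphism from
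$F$ to $D_\gamma$ that meets all colours is a colour-prescribed copy composed with a unique
automorphism of $F$. Inclusion-exclusion therefore gives
\[ |\mathrm{Aut}(F)|\cdot\cp(D_\gamma)
=\sum_{S\subseteq V(F)}(-1)^{|V(F)|-|S|}\,\homs(F,D_{\gamma,S}). \]

Let $D'$ be one of the graphs $D_{\gamma,S}$. We obtain $\homs(F,D')$ by the interpolation
of~\cite{CDM17}. The functions $\homs(F',\cdot)$ with $F'\in\mathcal F$ are linearly
independent~\cite[Chapter 5]{Lov12}. By exhaustive search we can thus find graphs
$X_1,\dots,X_{|\mathcal F|}$, depending only on $H$, for which the matrix
$(\homs(F',X_i))_{i,F'}$ is invertible. The equations
\[ P(D'\times X_i)=\sum_{F'\in\mathcal F}\homs(F',X_i)\cdot\alpha_{F'}\homs(F',D') \]
then determine $\homs(F,D')$.

Finally, a biclique in $D'\times X_i$ with sides of size $t\,|V(X_i)|$ projects onto a subgraph
of $D'$ that contains $K_{t,t}$. Hence every query has biclique number bounded by a computable
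function of $H$. This reduces the unrestricted problem to the restricted one, and the converse
reduction is trivial. The three criteria for unrestricted hosts are those of
\cite{DJ04}, \cite{CM14} and \cite{CTW08}.
\end{proof}

\section{Outlook}
\paragraph*{Homomorphisms.}
The amplifier of Theorem~\ref{thm:hard} relies on injectivity, since a homomorphism can fold a
long path into a single bundle. We do not know whether approximating $\Hom(\cH\to\cG)$ is hard
for every monotone $\cH$ of unbounded treewidth and every monotone somewhere dense $\cG$.

\paragraph*{Hereditary Host Graphs.}
Our approximation scheme applies to every class of bounded semi-ladder index. Among monotone
classes this is the exact boundary for induced matchings. Among hereditary classes it is not,
since half graphs have unbounded semi-ladders and yet admit exact FPT counting. A criterion for
hereditary hosts would have to combine both sources of tractability.

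\begin{thebibliography}{99}\small
\bibitem{AA14} H. Adler and I. Adler. Interpreting nowhere dense graph classes as a classical
notion of model theory. \emph{European J. Combin.} 36, 2014.
\bibitem{AR02} V. Arvind and V. Raman. Approximation algorithms for some parameterized counting
problems. \emph{ISAAC}, 2002.
\bibitem{BGMR} M. Bressan, L. A. Goldberg, K. Meeks and M. Roth. Counting subgraphs in somewhere
dense graphs. arXiv, September 2022; \emph{ITCS}, 2023.
\bibitem{BR21} M. Bressan and M. Roth. Exact and approximate pattern counting in degenerate
graphs: new algorithms, hardness results, and complexity dichotomies. \emph{FOCS}, 2021.
\bibitem{BZ20} A. Bulatov and S. \v{Z}ivn\'y. Approximate counting CSP seen from the other side.
\emph{ACM Trans. Comput. Theory} 12, 2020.
\bibitem{CGL17} Y. Chen, M. Grohe and B. Lin. The hardness of embedding grids and walls.
\emph{WG}, 2017.
\bibitem{CTW08} Y. Chen, M. Thurley and M. Weyer. Understanding the complexity of induced
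subgraph isomorphisms. \emph{ICALP}, 2008.
\bibitem{CDM17} R. Curticapean, H. Dell and D. Marx. Homomorphisms are a good basis for counting
small subgraphs. \emph{STOC}, 2017.
\bibitem{CM14} R. Curticapean and D. Marx. Complexity of counting subgraphs: only the boundedness
of the vertex-cover number counts. \emph{FOCS}, 2014.
\bibitem{Cyg15} M. Cygan et al. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{DDL13} K. Dabrowski, M. Demange and V. Lozin. New results on maximum induced matchings
in bipartite graphs and beyond. \emph{Theoret. Comput. Sci.} 478, 2013.
\bibitem{DJ04} V. Dalmau and P. Jonsson. The complexity of counting homomorphisms seen from the
other side. \emph{Theoret. Comput. Sci.} 329, 2004.
\bibitem{FPST19} G. Fabia\'nski, M. Pilipczuk, S. Siebertz and S. Toru\'nczyk. Progressive
algorithms for domination and independence. \emph{STACS}, 2019.
\bibitem{Gas26} S. Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic
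consequences. arXiv:2612.34699, 2026.
\bibitem{Gro07} M. Grohe. The complexity of homomorphism and constraint satisfaction problems
seen from the other side. \emph{J. ACM} 54, 2007.
\bibitem{GS18} M. Grohe and N. Schweikardt. First-order query evaluation with cardinality
conditions. \emph{PODS}, 2018.
\bibitem{KRS96} J. Koll\'ar, L. R\'onyai and T. Szab\'o. Norm-graphs and bipartite Tur\'an
numbers. \emph{Combinatorica} 16, 1996.
\bibitem{LS10} M. Langberg and L. Schulman. Universal $\eps$-approximators for integrals.
\emph{SODA}, 2010.
\bibitem{LSZ21} D. Lokshtanov, S. Saurabh and M. Zehavi. Efficient computation of representative
weight functions with applications to parameterized counting. \emph{SODA}, 2021.
\bibitem{Lov12} L. Lov\'asz. \emph{Large Networks and Graph Limits}. AMS, 2012.
\bibitem{Mee16} K. Meeks. The challenges of unbounded treewidth in parameterised subgraph
counting problems. \emph{Discrete Appl. Math.} 198, 2016.
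\bibitem{MS09} H. Moser and S. Sikdar. The parameterized complexity of the induced matching
problem. \emph{Discrete Appl. Math.} 157, 2009.
\bibitem{NO12} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez. \emph{Sparsity}. Springer, 2012.
Theorem 18.9.
\bibitem{NR13} I. Newman and Y. Rabinovich. On multiplicative $\lambda$-approximations and some
geometric applications. \emph{SIAM J. Comput.} 42, 2013.
\bibitem{RS86} N. Robertson and P. Seymour. Graph minors V: excluding a planar graph.
\emph{J. Combin. Theory Ser. B} 41, 1986.
\bibitem{Tho88} C. Thomassen. On the presence of disjoint subgraphs of a specified type.
\emph{J. Graph Theory} 12, 1988.
\end{thebibliography}
\end{document}
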